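\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics at the edge of a crack]{A Wiener type criterion for asymptotics\\ at the edge of a crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $-\Delta u=fu$ in a ball of $\R^{N+1}$ which vanish on an arbitrary closed subset of a hyperplane. We prove strong unique continuation from the origin when $f$ is the sum of an inverse-square potential damped by a Dini modulus and a function in $L^p$, $p>\frac{N+1}2$. We then show that every non-trivial solution has a unique homogeneous blow-up, provided a Wiener type integral measuring the distance of the crack from a cone converges. For cracks which contain the cone, or are contained in it, this condition is also necessary. The Dini condition and the range of $p$ are optimal for the asymptotics.
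\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the behaviour near the origin of solutions to
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta u&=fu&&\text{in }B_R\setminus\Gamma,\\
u&=0&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $B_R$ is a ball of $\R^n$ centred at $0$ and $n=N+1\geq3$. We write $x=(x',x_N,y)\in\R^{N-1}\times\R\times\R$. The \emph{crack} $\Gamma$ is any closed subset of the hyperplane $\Pi=\{y=0\}$. We ask whether a non-trivial solution can vanish to infinite order at $0$ and, if not, whether it behaves like a homogeneous function.

De Luca and Felli \cite{DF} answered both questions for $\Gamma=\{x_N\geq g(x')\}$, with $g\in C^2$ and $\Pi\setminus\Gamma$ star-shaped. They proved that $\lambda^{-k_0/2}u(\lambda\,\cdot)$ has a non-trivial homogeneous limit for some integer $k_0\geq1$. De Luca \cite{DL} removed the star-shapedness, for $g\in C^2$ and either $f=O(|x|^{-2+\eps})$ or $f\in W^{1,p}$ with $p>n/2$. We refer to \cite{FFFN} for the planar case and to \cite{FS} for Neumann conditions. Like the theory in Dini domains \cite{AE,KZ}, these works rest on Almgren's monotonicity formula and need regularity in a whole neighbourhood of the point.

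For rougher sets only partial information is available. Kriventsov and Li \cite{KL} obtain expansions at points where a domain approaches a suitable Lipschitz cone at a power rate, without excluding infinite order of vanishing. Domingo-Pasarin, Hidalgo-Palencia, Mart\'inez and Torres-Latorre \cite{DHMT} prove two-sided square-root bounds for positive harmonic functions at the edge of a possibly curved $C^{1,\mathrm{Dini}}$ slit, and ask whether a limit profile exists.

Here we prove that the vanishing order is finite for \emph{every} crack, and we give a sharp geometric condition for homogeneous asymptotics. In place of the Pohozaev identity we use only the fact that, at each point of $\Pi$, either $u$ or the jump of $\partial_yu$ vanishes. This is enough because the Dirichlet-to-Neumann map of the half-space, conjugated by a power of $|x|$ which corresponds to an integer homogeneity, has non-negative real part. The positivity degenerates on harmonic polynomials. To reach potentials at the critical scale, we control these through a cancellation under the antipodal map.

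Let us fix the assumptions. For a function $h$ we set
\[
\eta(r,h)=\sup\Big\{\int_{B_r}|h|\varphi^2\,dx:\ \varphi\in C_c^\infty(\R^n),\ \|\nabla\varphi\|_{L^2}=1\Big\}.
\]
Our main hypothesis on the potential is
\begin{equation}\label{F}\tag{F}
f=f_1+f_2,\qquad |f_1(x)|\leq\frac{\omega(|x|)}{|x|^2},\quad\int_0\frac{\omega(r)}r\,dr<\infty,\qquad f_2\in L^p(B_R),\quad p>\frac n2,
\end{equation}
with $\omega$ bounded and non-decreasing. It is weaker than (H1) of \cite{DF}, a double Dini condition, and than both hypotheses of \cite{DL}. To cover also the case (H2) of \cite{DF}, we allow the alternative
\begin{equation}\label{F2}\tag{F$'$}
\begin{gathered}
f\in W^{1,\infty}_{\rm loc}(B_R\setminus\{0\}),\qquad\int_0\eta(r,|f|+|x\cdot\nabla f|)\,\frac{dr}r<\infty,\\
\lambda\Gamma\cap B_R\subset\Gamma\quad\text{for all }\lambda\geq1.
\end{gathered}
\end{equation}
By the Hardy and Sobolev inequalities, $\int_0\eta(r,f)\,dr/r<\infty$ under \eqref{F} as well.

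We denote by $H^1_\Gamma$ the space of $H^1$ functions which vanish quasi-everywhere (q.e.) on $\Gamma$. A weak solution of \eqref{P} is a function $u\in H^1_\Gamma(B_R)$ which solves the equation in the sense of distributions in $B_R\setminus\Gamma$.

Let $K\subset\Pi$ be a closed cone with vertex $0$. The limit profiles are given by the eigenvalue problem
\begin{equation}\label{eig}
-\Delta_{\Sp^N}\psi=\gamma(\gamma+N-1)\psi\quad\text{in }\Sp^N\setminus K,\qquad\psi\in H^1_0(\Sp^N\setminus K),\quad\gamma\geq0.
\end{equation}
For the half-hyperplane $K=\tilde\Gamma=\{x_N\geq0\}$ the admissible exponents are $\gamma=k/2$ with $k\geq1$ an integer \cite[Appendix A]{DF}. Given a crack $E$, let $w_{E,r}\in H^1_0(B_r\setminus E)$ be the torsion function, which solves $-\Delta w_{E,r}=1$ in $B_r\setminus E$. Our geometric condition is
\begin{equation}\label{W}\tag{W}
\int_0\delta(r)\,\frac{dr}r<\infty,\qquad\text{where}\quad\delta(r)=r^{-N-3}\int_{B_r}|\nabla(w_{\Gamma,r}-w_{K,r})|^2\,dx .
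\end{equation}
If one of $\Gamma$, $K$ contains the other, then $r^{N+3}\delta(r)$ is the difference between the torsional rigidities $\int w_{\Gamma,r}$ and $\int w_{K,r}$.

\begin{thm}\label{main}
Let $N\geq2$, let $\Gamma\subset\Pi$ be closed and let $K\subset\Pi$ be a closed cone.
\begin{itemize}
\item[(i)] Assume \eqref{W}, and either \eqref{F} or \eqref{F2}. For every weak solution $u\not\equiv0$ of \eqref{P} there are $\gamma\geq0$ and a solution $\psi\not\equiv0$ of \eqref{eig} such that
\begin{equation}\label{asy}
\lambda^{-\gamma}u(\lambda x)\to|x|^\gamma\psi(x/|x|)\quad\text{in $H^1(B_1)$ as }\lambda\to0^+.
\end{equation}
\item[(ii)] Assume that $\Gamma\subset K$ or $K\subset\Gamma$. If the conclusion of {\rm(i)} holds for $f=0$, then \eqref{W} is satisfied.
\end{itemize}
\end{thm}

At an edge the criterion becomes explicit.

\begin{cor}\label{edge}
Let $K=\tilde\Gamma$ and let $g:\R^{N-1}\to\R$ be Lipschitz, with $g(0)=0$. If
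\begin{equation}\label{test}
\int_{|x'|<1}\frac{|g(x')|}{|x'|^N}\,dx'<\infty,
\end{equation}
then \eqref{W} holds for $\Gamma=\{x_N\geq g\}$, and for every crack such that $\{x_N\geq|g|\}\subset\Gamma\subset\{x_N\geq-|g|\}$ near $0$. Hence, under \eqref{F} or \eqref{F2}, every non-trivial solution satisfies \eqref{asy} with $\gamma=k_0/2$ for some integer $k_0\geq1$.

If $g$ has constant sign and the integral diverges, this conclusion fails for $\Gamma=\{x_N\geq g\}$ and $f=0$.
\end{cor}

The corollary contains \cite[Theorem 1.1]{DF} and the main theorem of \cite{DL}. It applies whenever $\Gamma\triangle\tilde\Gamma\subset\{|x_N|\leq|x'|\,\omega(|x'|)\}$ for a Dini modulus $\omega$: take $g(x')=\int_0^{2|x'|}\omega$. In particular it answers the question of \cite{DHMT} for slits lying in a hyperplane. It also shows that the theorem of \cite{DF} does not extend to the $C^1$ edge given near $0$ by the concave function $g=-|x'|/|\log|x'||$. Condition \eqref{test} is Burdzy's test for minimal thinness, a notion which concerns positive solutions; see \cite{KSV}.

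Most of the work goes into the following unique continuation principle, in which \eqref{W} is not assumed.

\begin{thm}\label{sucp}
Let $\Gamma\subset\Pi$ be closed and assume \eqref{F} or \eqref{F2}. If $u$ is a weak solution of \eqref{P} and $\int_{B_r}u^2\,dx=O(r^m)$ as $r\to0^+$ for every $m$, then $u\equiv0$.
\end{thm}

In Theorem \ref{main} neither the Dini condition nor the range of $p$ can be relaxed, see Remark \ref{sharpf}. We do not claim that \eqref{W} is necessary when $\Gamma$ and $K$ are not nested. We also do not know whether star-shapedness can be dropped for the form-bounded potentials in \eqref{F2}.

Section \ref{s2} contains the Carleman type inequality on which everything rests. Section \ref{s3} gives a rough lower bound for solutions, which serves to absorb $f_2$. We prove Theorem \ref{sucp} in Section \ref{s4} and Theorem \ref{main}(i) in Section \ref{s5}. Section \ref{s6} deals with necessity and with Corollary \ref{edge}. A computation with Legendre functions is left to the appendix.

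\medskip\noindent\textbf{Notation and standard facts.}
\begin{itemize}
\item[-] $q=\frac{2n}{n-2}$ and $q'=\frac{2n}{n+2}$. An unlabelled norm $\|\cdot\|$ is the $L^2$ norm.
\item[-] $A\lesssim B$ means $A\leq CB$. In Section \ref{s2} and in the appendix, $C$ depends only on $N$.
\item[-] A function in $H^1_E(B)$ which is harmonic in $B\setminus E$ is called \emph{$E$-harmonic} in $B$.
\item[-] Compactly supported elements of $H^1_\Gamma(B)$ belong to $H^1_0(B\setminus\Gamma)$ \cite[Theorem 9.1.3]{AH}, so they are admissible test functions. Thus solutions satisfy Caccioppoli's inequality, and $-\Delta|u|\leq|f||u|$ across $\Gamma$.
\end{itemize}

\section{A Carleman type inequality with integer exponents}\label{s2}

Let $\mathcal C=\R\times\Sp^N$, let $\mathcal Z=\R\times\Sp^{N-1}$ be its equator, and let $\Sigma\subset\mathcal Z$ be closed. For an integer $k\geq1$ we put
\[
\mu_k=k(k+N-1),\qquad\tau=k+\tfrac{N-1}2,\qquad L_k=-\partial_t^2+2\tau\partial_t-\Delta_{\Sp^N}-\mu_k .
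\]
If $v(t,\theta)=e^{kt}u(e^{-t}\theta)$, then $L_kv=-e^{(k-2)t}(\Delta u)(e^{-t}\theta)$.

\begin{prop}\label{carl}
Let $k$ be large, depending only on $N$. Let $v\in H^1_\Sigma(\mathcal C)$ solve $L_kv=F\in L^2(\mathcal C)$ in $\mathcal C\setminus\Sigma$, and set
\[
\eps^2=\int_\R\big(\|F(t)\|\,\|v(t)\|+\|F(t)\|^2\big)\,dt .
\]
Then $\|\partial_tv\|\lesssim\eps$ and $\sup_t\|v(t)\|^2\lesssim(k\log k)\,\eps^2$.
\end{prop}

We treat separately the parts of $v$ which are even and odd in $y$, replacing $\Sigma$ by $\mathcal Z$ for the odd one. So we may work on the half-cylinder $\mathcal C_+=\R\times\Sp^N_+$. Let $v_0\in H^{1/2}(\mathcal Z)$ be the trace of $v$, and define its normal derivative $v_1\in H^{-1/2}(\mathcal Z)$ by
\begin{equation}\label{weak}
\la v_1,\varphi\ra=\int_{\mathcal C_+}\big(v_t\varphi_t+2\tau v_t\varphi+\nabla_\theta v\cdot\nabla_\theta\varphi-\mu_kv\varphi-F\varphi\big),\qquad\varphi\in H^1(\mathcal C_+).
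\end{equation}
The crack enters only through the relations
\begin{equation}\label{orth}
v_0=0\ \text{ q.e. on }\Sigma,\qquad\la v_1,h\ra=0\ \text{ if $h\in H^{1/2}(\mathcal Z)$ and $h=0$ q.e. on }\Sigma .
\end{equation}
The idea of treating arbitrary flat obstacles through the sign of a Fourier symbol is known from scattering by planar screens \cite{CH}.

We take the Fourier transform in $t$, with variable $\xi$, and expand in a real orthonormal basis of spherical harmonics of $\Sp^{N-1}$, whose degree is denoted by $\ell$. For $h$ on $\mathcal Z$ let
\[
[h]^2=\sum\int(\ell+|\xi|)\,|\hat h|^2\,d\xi,\qquad\|h\|_Y^2=k^2\|h\|^2+[h]^2,
\]
and let $\|\cdot\|_{Y^*}$ be the dual norm. We split
\[
v_0=a+\alpha,\qquad v_1=b+\beta .
\]
Here $a$ is the part of $v_0$ with $|\xi|\leq1$, $\ell\leq k$ and $k-\ell$ even, while $b$ is the part of $v_1$ with $|\xi|\leq1$, $\ell\leq k$ and $k-\ell$ odd. Then $a(t)$ and $b(t)$ are polynomials of degree at most $k$ and of opposite parity. They are the Cauchy data of a unique spherical harmonic $Z(t)$ of degree $k$ on $\Sp^N$.

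\begin{lem}\label{diss}
We have
\[
\|v_t\|+\|v-Z\|+\|Z_t\|+\|a_t\|+k^{-1}\|b_t\|+\|\alpha\|+k^{-1/2}[\alpha]+\|\beta\|_{Y^*}\lesssim\eps .
\]
\end{lem}

\begin{proof}
Fix $\xi\neq0$ and a basis element of degree $\ell$. Let $w,G,w_0,w_1$ be the corresponding components of $v,F,v_0,v_1$. On $\Sp^N_+$ we have
\[
(-\Delta_{\Sp^N}-z)w=G,\qquad z=\mu_k-\xi^2-2i\tau\xi .
\]
In this sector the Neumann eigenvalues are $\mu_\ell,\mu_{\ell+2},\dots$ and the Dirichlet eigenvalues are $\mu_{\ell+1},\mu_{\ell+3},\dots$ Let $\iota=1$ if $k-\ell$ is positive and odd, and $\iota=0$ otherwise. With $C_0=C_0(N)$ large, put
\[
Q(w)=\|\nabla w\|^2+(\xi^2-\mu_k)\|w\|^2,\qquad \mathcal E=Q(w)-2\iota\re\la G,w\ra+C_0\|G\|^2 .
\]
Since $\la v_1,v_0\ra=0$, we have $\sum\int Q(w)\,d\xi=\int Fv$. As $\iota$ does not depend on $\xi$, Plancherel's theorem gives $\sum\int\mathcal E\,d\xi\lesssim\eps^2$.

Let $m=k+\ell+|\xi|$ and $s=\min\{|\xi|,1\}$. For $\ell\leq k$ set $(s_0,s_1)=(s,1)$ if $\iota=0$, and $(s_0,s_1)=(1,s)$ if $\iota=1$. For $\ell>k$ set $s_0=s_1=1$. We claim that
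\begin{equation}\label{claim}
\|G\|^2+\xi^2\|w\|^2+\frac mk\,s_0^2|w_0|^2+\frac{s_1^2|w_1|^2}{k^2+m}\lesssim\mathcal E .
\end{equation}
Write $\|w\|_m^2=\|\nabla w\|^2+m^2\|w\|^2$. The trace inequality, and the equation tested with a function supported within distance $1/m$ of the equator, give
\begin{equation}\label{trace}
m|w_0|^2\lesssim\|w\|_m^2,\qquad|w_1|^2\lesssim m\|w\|_m^2+\|G\|^2 .
\end{equation}

\emph{Case 1: $\ell>k$ or $|\xi|\geq2\tau$.} We use $\|\nabla w\|^2\geq\mu_\ell\|w\|^2$. If $\ell\geq2k$ or $|\xi|\geq2\tau$, then $Q(w)\gtrsim\|w\|_m^2$. Otherwise $m\approx k$ and $1-\mu_k/\mu_\ell\geq\frac1{k+1}$, so that $Q(w)\gtrsim\xi^2\|w\|^2+k^{-1}\|w\|_m^2$. In both situations \eqref{claim} follows from \eqref{trace}, and moreover $\|w\|^2\lesssim\mathcal E$.

\emph{Case 2: $\ell\leq k$ and $|\xi|<2\tau$.} Here $m\approx k$. Let $W$ solve $(-\Delta_{\Sp^N}-z)W=G$, with zero Dirichlet data if $\iota=0$ and zero Neumann data if $\iota=1$. In our sector $\mu_k$ is not an eigenvalue of this problem, and
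\begin{equation}\label{gap}
|\mu_j-z|=|j-k+i\xi|\,|j+k+N-1-i\xi|\geq k\qquad\text{for }j\neq k .
\end{equation}
Hence $\|W\|\leq\|G\|/k$, and the equation gives $\|W\|_m\lesssim\|G\|$. By \eqref{trace}, the contribution of $W$ to the left side of \eqref{claim} is $O(\|G\|^2)$.

The function $P=w-W$ solves the homogeneous equation. We test the equation of $P$ with $W$ if $\iota=0$, and that of $W$ with $P$ if $\iota=1$. Since also $Q(W)=\re\la G,W\ra$, we find
\[
Q(w)-2\iota\re\la G,w\ra=Q(P)+O\big(k|\xi|\,\|P\|\|W\|+\|G\|^2\big)=Q(P)+O\big(|\xi|\,\|P\|\|G\|+\|G\|^2\big).
\]
By Lemma \ref{symbol}, $Q(P)\gtrsim\xi^2\|P\|^2+s_0^2|P_0|^2+k^{-2}s_1^2|P_1|^2$, where $P_0,P_1$ are the Cauchy data of $P$. This proves \eqref{claim}.

Summing \eqref{claim} gives all the bounds which do not involve $Z$. If $\ell\leq k$ and $|\xi|\leq1$, then $w-\hat Z$ satisfies the same boundary condition as $W$, and
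\[
(-\Delta_{\Sp^N}-\mu_k)(w-\hat Z)=G+(z-\mu_k)w .
\]
So \eqref{gap} with $\xi=0$ gives $\|w-\hat Z\|\lesssim\|G\|+|\xi|\|w\|$. For the other components $\hat Z=0$ and $\|w\|^2\lesssim\mathcal E$. Thus $\|v-Z\|\lesssim\eps$. Finally $\|Z_t\|\leq\|v_t\|+\|v-Z\|$, because $\hat Z$ is supported in $|\xi|\leq1$.
\end{proof}

It remains to control $Z$ itself. For this we show that $\la\beta,a\ra$ and $\la b,\alpha\ra$, which appear to be linear in $\eps$, are in fact quadratic.

Let $\Omega_{ij}$ be the generators of the rotations of $\Sp^{N-1}$ in the coordinate planes. On harmonics of degree $\ell$ one has $|\Omega_{ij}|\leq\ell$ and $\sum_{i<j}|\Omega_{ij}|^2=\ell(\ell+N-2)$, whence $\sum_{i<j}|\Omega_{ij}|\approx\ell$. Therefore
\begin{equation}\label{dir}
[h]^2\approx\sum_{\Omega\in\{\partial_t,\Omega_{ij}\}}\int_\R\|h\circ e^{s\Omega}-h\|^2\,\frac{ds}{s^2}.
\end{equation}
This reduces estimates of $[h]$ to estimates along orbits. On the circle $\T$ we write $D_sh=h(\cdot+s)-h$ and $[h]_\T^2=\int_\R\|D_sh\|^2s^{-2}ds$. We denote by $T_Ha=\max\{-H,\min\{a,H\}\}$ the truncation of $a$ at height $H\geq0$.

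\begin{lem}\label{trunc}
If $a$ is a real trigonometric polynomial of degree at most $k$, $k\geq2$, and $0\leq H\in H^{1/2}(\T)$, then
\[
[T_Ha]_\T^2\lesssim k^3(\log k)^2\|H\|_{H^{1/2}}^2+k^{2-12Nk}\|a\|_\infty^2 .
\]
\end{lem}

\begin{proof}
Let $L=k^{12Nk}$ and write $H=H'+H''$, where $H'$ carries the frequencies up to $L$. Then
\[
M:=\|H'\|_\infty\lesssim(\log L)^{1/2}\|H\|_{H^{1/2}},\qquad L\|H''\|^2\lesssim\|H\|_{H^{1/2}}^2 .
\]
Where $H\leq M$ we have $T_H=T_HT_M$, and elsewhere $|T_H-T_M|\leq H-M\leq|H''|$. Hence
\[
|D_sT_Ha|\leq|D_sH|+\min\big\{|D_sa|,\ |D_sT_Ma|+2|H''|\big\}.
\]
For $|s|<1/L$ we use Bernstein's inequality $|D_sa|\leq k|s|\|a\|_\infty$. For $|s|\geq1/L$ we note that $a$ has at most $2k$ arcs of monotonicity. So $T_Ma$ has total variation at most $4kM$, and $\|D_sT_Ma\|^2\lesssim M^2\min\{k|s|,1\}$. Altogether
\[
[T_Ha]^2_\T\lesssim[H]_\T^2+k^2L^{-1}\|a\|_\infty^2+kM^2\log L+L\|H''\|^2 .\qedhere
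\]
\end{proof}

Fix a smooth non-increasing function $X(t)$, equal to $1$ for $t\leq\frac14$ and to $0$ for $t\geq\frac34$. Let $\chi(t)=X(t)-X(t+1)$.

\begin{lem}\label{bil}
Let $\bar a,\bar b$ be real polynomials of degree at most $k$ on $\Sp^{N-1}$, independent of $t$, one even and the other odd. Suppose that $v_0=\bar a+\bar\alpha$ and $v_1=\bar b+\bar\beta$ in $\{|t|<1\}$, where $\bar\alpha$ is supported in $\{|t|\leq2\}$ and
\[
\|\bar\alpha\|+k^{-1/2}[\bar\alpha]+\|\bar\beta\|_{Y^*}\leq\bar\eps .
\]
Then, for $k$ large, $|\la\bar\beta,\chi\bar a\ra|+|\la\bar b,\chi\bar\alpha\ra|\lesssim(k^2\log k)\,\bar\eps^2$.
\end{lem}

\begin{proof}
By \eqref{orth} and parity,
\[
0=\la v_1,\chi v_0\ra=\la\bar\beta,\chi\bar a\ra+\la\bar b,\chi\bar\alpha\ra+O(k\bar\eps^2).
\]
So it is enough to bound one of the two terms. Let $A=\|\bar a\|_\infty$.

\emph{Case 1: $A\leq k^{6Nk}\bar\eps$.} Put $H(t,\vartheta)=|\bar\alpha(t,\vartheta)|+|\bar\alpha(t,-\vartheta)|$ and $h=T_H\bar a$. Since $|\bar a|=|\bar\alpha|$ q.e. on $\Sigma\cap\{|t|<1\}$, we have $h=\bar a$ there, so $\la v_1,\chi(\bar a-h)\ra=0$. Since $h$ has the parity of $\bar a$, also $\la\bar b,\chi(\bar a-h)\ra=0$. Hence
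\[
\la\bar\beta,\chi\bar a\ra=\la\bar\beta,\chi h\ra .
\]
Now $\|h\|\leq2\bar\eps$, and the increments of $h$ in $t$ are dominated by those of $H$. Applying Lemma \ref{trunc} on each orbit of each $\Omega_{ij}$ and using \eqref{dir}, we get $[h]^2\lesssim k^3(\log k)^2\cdot k\bar\eps^2$. Thus $\|\chi h\|_Y\lesssim(k^2\log k)\,\bar\eps$, as required.

\emph{Case 2: $A>k^{6Nk}\bar\eps$.} We show that $\bar b$ is small. Let $\varrho=k^{-2Nk}A$ and
\[
\Theta=\frac{\bar a\,\bar b}{\max\{\bar a^2,\varrho^2\}},\qquad h=\Theta\bar a=\bar b\,\Big(\frac{T_\varrho\bar a}\varrho\Big)^2 .
\]
The Remez inequality \cite{Na} states that $\sup_\T|P|\leq(C/|E|)^{2k}\sup_E|P|$ for trigonometric polynomials $P$ of degree at most $k$ and measurable $E\subset\T$. We apply it on the great circles through a maximum point of $|\bar a|$, and find that $\{|\bar a|\leq\varrho\}$ has measure $O(k^{-N})$. Since $\|\bar b\|_\infty^2\lesssim k^{N-1}\|\bar b\|^2$, it follows that $\la\bar b,\chi h\ra\gtrsim\|\bar b\|^2$ for large $k$.

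On each orbit, $[\bar b]_\T^2+\sup_\T\bar b^2\lesssim k\int_\T\bar b^2$. Hence Lemma \ref{trunc} with $H=\varrho$ gives $\|\chi h\|_Y\lesssim(k^2\log k)\|\bar b\|$. Moreover $\|\Theta\|_{W^{1,\infty}}\lesssim kA\varrho^{-2}\|\bar b\|_\infty$, so that
\[
\|\chi\Theta\bar\alpha\|_Y\lesssim k^{2-2Nk}\|\bar b\|_\infty\lesssim k^{-1}\|\bar b\| .
\]
By \eqref{orth}, $0=\la v_1,\chi\Theta v_0\ra=\la\bar b+\bar\beta,\chi h+\chi\Theta\bar\alpha\ra$. These estimates therefore yield $\|\bar b\|\lesssim(k^2\log k)\,\bar\eps$, which bounds $\la\bar b,\chi\bar\alpha\ra$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{carl}]
The first bound is in Lemma \ref{diss}. For the second, by translation it is enough to estimate $\|v(0)\|$.

Let $\tilde\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and let $\chi_j,\tilde\chi_j$ be the translates of $\chi,\tilde\chi$ by $j\in\mathbb Z$. Put $\alpha_j=\tilde\chi_j(v_0-a(j))$, $\beta_j=\tilde\chi_j(v_1-b(j))$ and
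\[
\eps_j=\|\alpha_j\|+k^{-1/2}[\alpha_j]+\|\beta_j\|_{Y^*}+\|a_t\|_{L^2(|t-j|<2)}+k^{-1}\|b_t\|_{L^2(|t-j|<2)} .
\]
The maps $h\mapsto(\tilde\chi_jh)_j$ and $(h_j)_j\mapsto\sum\tilde\chi_jh_j$ are bounded between $H^s$ and $\ell^2(H^s)$ for $s=0,\frac12$. By duality, the first is also bounded from $Y^*$ to $\ell^2(Y^*)$, uniformly in $k$. Lemma \ref{diss} then gives $\sum\eps_j^2\lesssim\eps^2$. By parity,
\[
\la v_1,\chi_ja\ra=\la\beta_j,\chi_ja(j)\ra+O(k\eps_j^2),\qquad\la b,\chi_jv_0\ra=\la b(j),\chi_j\alpha_j\ra+O(k\eps_j^2).
\]
As $X=\sum_{j\leq0}\chi_j$, Lemma \ref{bil} implies $|\la v_1,Xa\ra|+|\la b,Xv_0\ra|\lesssim(k^2\log k)\,\eps^2$.

Now take $\varphi=XZ$ in \eqref{weak} and integrate by parts on $\Sp^N_+$:
\[
\int v_t\,(XZ)_t+2\tau\int Xv_tZ=\int XFZ+\la v_1,Xa\ra-\la b,Xv_0\ra .
\]
Let $J^2=\int|X'|v^2$. By Lemma \ref{diss}, the first term is $O(\eps^2+\eps J)$, the second equals $\tau J^2+O(k\eps^2)$, and $\int XFZ=O(\eps^2)$. Hence $J^2\lesssim(k\log k)\,\eps^2$. We conclude because $\|v(0)\|\lesssim J+\|v_t\|$.
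\end{proof}

\section{A preliminary lower bound}\label{s3}

In this section we use weights which increase away from $\Pi$, as is done for mixed boundary conditions with a smooth interface in \cite{CR}. We recall the inequality of Kenig, Ruiz and Sogge \cite{KRS}: for compactly supported $u$ and all $\nu\in\R^n$,
\begin{equation}\label{krs}
\|e^{\nu\cdot x}u\|_{L^q}\leq C_n\|e^{\nu\cdot x}\Delta u\|_{L^{q'}} .
\end{equation}

\begin{lem}\label{tilt}
Let $\kappa\in(0,1)$, let $e\in\Pi$ be a unit vector and $\Lambda(x)=e\cdot x+\kappa|y|$. If $\Gamma$ is any crack, $u\in H^1_\Gamma(\R^n)$ has compact support and $-\Delta u=F\in L^{q'}$ in $\R^n\setminus\Gamma$, then
\[
\|e^{s\Lambda}u\|_{L^q}\leq C(N,\kappa)\,\|e^{s\Lambda}F\|_{L^{q'}}\qquad\text{for all }s>0 .
\]
\end{lem}

\begin{proof}
By scaling we take $s=1$. We may assume that $u$ is even or odd in $y$, and we work in $\{y>0\}$. Let $U=e^{e\cdot x}u$ and $G=e^\Lambda F$, normalized by $\|G\|_{L^{q'}}=1$.

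\emph{Step 1: estimate near $\Pi$.} The Fourier transform along $\Pi$ gives
\[
-\hat U_{yy}+\mu^2\hat U=e^{-\kappa y}\hat G,\qquad\mu^2=|\xi|^2-1+2i\,e\cdot\xi,\quad\re\mu\geq0 .
\]
With $U_0=\hat U(\xi,0)$ and $U_1=-\hat U_y(\xi,0)$ we have
\[
\mathcal B(\xi):=\re(U_1\overline{U_0})=\int_0^\infty\Big(|\hat U_y|^2+(|\xi|^2-1)|\hat U|^2-\re\big(e^{-\kappa y}\hat G\,\overline{\hat U}\big)\Big)dy .
\]
Testing the equation of $u$ with $e^{2e\cdot x}u$ shows that $\int\mathcal B\,d\xi=0$. If $U^\sharp$ is the part of $U$ with $|\xi|>2$, Sobolev's inequality gives $\int_{|\xi|>2}\mathcal B\geq c\|U^\sharp\|_{H^1}^2-C$.

For $|\xi|\leq2$ let $\mathcal G(\xi)=\int_0^\infty e^{-\kappa y/4}|\hat G|\,dy$. By the Hausdorff--Young inequality, $\int_{|\xi|\leq2}\mathcal G^2\leq C$. If $\re\mu\geq\kappa/2$, we integrate the equation against $e^{-\mu y}$ and get $U_1=\mu U_0+O(\mathcal G)$. If $\re\mu<\kappa/2$, we integrate it against $\cosh\mu y$ and $\mu^{-1}\sinh\mu y$ and get $|U_0|+|U_1|\lesssim\mathcal G$. In both cases
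\[
\mathcal B\geq c\,(|U_0|^2+|U_1|^2)-C\mathcal G^2 .
\]
Therefore $\|U^\sharp\|_{H^1}^2+\int_{|\xi|\leq2}(|U_0|^2+|U_1|^2)\leq C$. Solving the Cauchy problem in $y$ for $|\xi|\leq2$, we conclude that $U$ is bounded in $H^1(0<y<2)$, hence in $L^q(0<y<2)$.

\emph{Step 2: estimate away from $\Pi$.} Let $\nu=e+\kappa e_n$ and $V=\zeta(y)e^{\nu\cdot x}u$, where $\zeta$ is smooth, $\zeta=0$ for $y\leq1$ and $\zeta=1$ for $y\geq2$. Then
\[
\mathsf p(D)V=\zeta G+h,\qquad\mathsf p(\Xi)=|\Xi|^2-|\nu|^2+2i\,\nu\cdot\Xi,
\]
where $h$ is supported in $\{1\leq y\leq2\}$ and $\|h\|\leq C$. Let $d(\Xi)$ be the distance from the zero set of $\mathsf p$, which is a sphere in $\nu^\perp$. Where $d>1$ we have $|\mathsf p|\gtrsim1+|\Xi|^2$, and Sobolev's inequality bounds this part of $V$ in $L^q$.

For dyadic $\rho\leq1$ let $Q_\rho$ be the Fourier projection on $\{\rho/2<d\leq\rho\}$, where $|\mathsf p|\approx\rho$. We use the Stein--Tomas inequality $\|\widehat{\phi\,dS}\|_{L^q(\R^N)}\lesssim\|\phi\|_{L^2(\Sp^{N-1})}$ \cite[Chapter IX]{St} in $\nu^\perp$, and Bernstein's inequality along $\nu$, as in \cite{Ha}. This gives
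\[
\|Q_\rho\|_{L^2\to L^q}=\|Q_\rho\|_{L^{q'}\to L^2}\lesssim\rho^{\frac12+\frac1n}.
\]
Lines parallel to $e_n$ meet $\{d\leq\rho\}$ in sets of length $O(\rho/\kappa)$, and $h$ is supported in a strip, so $\|Q_\rho h\|\lesssim\rho^{1/2}$. It follows that $\|Q_\rho V\|_{L^q}\lesssim\rho^{1/n}$, and we sum over $\rho$.
\end{proof}

\begin{prop}\label{low}
Assume \eqref{F}, and let $u$ be a weak solution of \eqref{P} which does not vanish identically near $0$. For every $\sigma\in(0,1)$ there is $C$ such that, for all small $r$,
\[
\int_{B_{4r}\setminus B_{r/4}}u^2\,dx\geq\exp(-Cr^{-\sigma}).
\]
\end{prop}

\begin{proof}
Let $\phi^+(x)=\sigma^{-1}|x|^{-\sigma}+\kappa y|x|^{-1-\sigma}$ with $0<\kappa\leq\frac12$, and let $\phi$ be obtained from $\phi^+$ by replacing $y$ with $|y|$. Fix $x_0\in\Sp^N\cap\{y\geq0\}$. We consider the inversion
\[
I(x)=\frac{x-z}{|x-z|^2},\qquad z=(1-m)x_0,\quad m=\frac4{2+\sigma},
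\]
and choose $\nu\in\R^n$ and $c_0\in\R$ so that $\psi^+=\nu\cdot I+c_0$ agrees with $\phi^+$ to first order at $x_0$.

For $\kappa=0$ one finds $\nu=m^2x_0$. The radial and tangential eigenvalues of the Hessian at $x_0$ are then $1+\frac\sigma2$ and $-1-\frac\sigma2$ for $\psi^+$, and $1+\sigma$ and $-1$ for $\phi^+$. So we can fix $\kappa>0$ so small that $D^2(\psi^+-\phi^+)(x_0)$ is negative definite for every $x_0$.

If $x_0\notin\Pi$ we set $\psi=\psi^+$. If $x_0\in\Pi$, then $I$ preserves $\Pi$ and $\nu=m^2(x_0+\kappa e_n)$, and we set $\psi=m^2\Lambda\circ I+c_0$, with $e=x_0$ in the definition of $\Lambda$. In both cases
\[
\psi\leq\phi-c|x-x_0|^2\quad\text{in a small ball }B_{4d}(x_0),
\]
which we take disjoint from $\Pi$ in the first case. The Kelvin transform preserves the $L^q$ norm of a function and the $L^{q'}$ norm of its Laplacian. Thus \eqref{krs} or Lemma \ref{tilt} holds with the weight $e^{s\psi}$ for functions supported in that ball.

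We apply this to $\zeta u_r$, where $u_r=u(r\,\cdot)$ and $\zeta\in C_c^\infty(B_{3d}(x_0))$ equals $1$ on $B_{2d}(x_0)$. The potential $r^2f(r\,\cdot)$ tends to $0$ in $L^p(B_2\setminus B_{1/2})$, so it is absorbed for small $r$. By Caccioppoli's inequality, for $s\geq1$,
\[
\|e^{s\psi}u_r\|_{L^q(B_{2d}(x_0))}\lesssim s\,\|e^{s\psi}u_r\|_{L^2(B_{4d}(x_0)\setminus B_d(x_0))}\lesssim s\,e^{-cd^2s}S,\qquad S=\sup_{B_2\setminus B_{1/2}}e^{s\phi}|u_r| .
\]
Local boundedness of subsolutions, on balls of radius $1/s$, turns this into a pointwise bound at the cost of a factor $s^{n/q}$. Hence $e^{s\phi}|u_r|\leq S/2$ in a fixed neighbourhood of $x_0$ when $s$ is large. By symmetry and compactness, this holds in a neighbourhood of $\Sp^N$ for all $s\geq s_0$ and $r\leq r_0\leq1$.

Let $S_j$ be the essential supremum of $e^{s\phi}|u|$ on $\{2^{-j-1}\leq|x|\leq2^{-j}\}$. Since $\phi$ is homogeneous of degree $-\sigma$, we have shown that
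\[
2S_j\leq\max\{S_{j-1},S_{j+1}\}\qquad\text{for }j\geq j_0,\ s\geq s_0 .
\]
As $\phi\approx|x|^{-\sigma}$ and $u$ does not vanish near $0$, we can fix $J>j_0$ and then $s\geq s_0$ with $S_J>S_{j_0}$. So $S_j>S_{j-1}$ for some $j>j_0$, and from this index on the sequence increases. Thus $\sup_{B_{2r}\setminus B_{r/2}}|u|\geq\exp(-Cr^{-\sigma})$ for small $r$, and local boundedness completes the proof.
\end{proof}

\section{Finiteness of the vanishing order}\label{s4}

We now prove Theorem \ref{sucp}. In each open half-ball $f\in L^{n/2}_{\rm loc}$, so a solution which vanishes on an open subset of it vanishes throughout \cite{JK}. We may therefore assume that $u$ has a zero of infinite order at $0$ without vanishing identically near $0$, and look for a contradiction.

\begin{proof}[Proof under assumption \eqref{F}]
After a dilation, $R>1$ and $\omega(1)\leq1$. Let $\zeta\in C_c^\infty(B_1)$ be equal to $1$ on $B_{1/2}$, and set
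\[
v_k(t,\theta)=e^{kt}(\zeta u)(e^{-t}\theta),\qquad\Sigma=\{(t,\theta):e^{-t}\theta\in\Gamma\},\qquad M_k=\max_t\|v_k(t)\| .
\]
By the hypothesis and Caccioppoli's inequality, $v_k\in H^1_\Sigma(\mathcal C)$ for all $k\geq0$. Proposition \ref{low} with $r=k^{-1/\sigma}$ gives $M_k\geq C^{-k}k^{k/\sigma}$. Since $\sigma$ is arbitrary,
\begin{equation}\label{Mk}
k^{-Ak}M_k\to\infty\qquad\text{for every }A .
\end{equation}

\emph{Step 1: removal of $f_2$.} Off $\Sigma$ we have $L_kv_k=Vv_k+G_k$. Here $|V|\leq\tilde\omega(t):=\omega(e^{-t})\mathbf 1_{\{t>0\}}\in L^1(\R)$, and $G_k$ collects the terms due to $f_2$ and to the derivatives of $\zeta$. Let $3\varsigma=2-n/p$. The H\"older, Sobolev and Caccioppoli inequalities give, for $j\geq0$ and $k$ large,
\[
\|G_k\|_{L^{q'}(j<t<j+1)}\lesssim k\,e^{-3\varsigma j}\min\{M_k,e^{k(j+1)}\}.
\]
Splitting at $j=6\varsigma^{-1}\log k$ and using \eqref{Mk}, we get $\|e^{\varsigma|t|}G_k\|_{L^{q'}}\lesssim k^{-10}M_k$.

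Let $z\in H^1_\Sigma(\mathcal C)$ solve $(-\partial_t^2-\Delta_{\Sp^N}+1)z=G_k$ off $\Sigma$. Since $\varsigma<1$, testing with $e^{2\varsigma\min\{|t|,T\}}z$ and letting $T\to\infty$ gives $\|e^{\varsigma|t|}z\|_{H^1}\lesssim k^{-10}M_k$. Moreover
\[
L_k(v_k-z)=Vv_k-2\tau z_t+(\mu_k+1)z .
\]
Set $\rho_k(t)=\|v_k(t)\|^2/M_k^2$ and $I_k=\int\tilde\omega\rho_k\,dt$. Proposition \ref{carl} applies to $v_k-z$ with $\eps^2\lesssim(I_k+k^{-8})M_k^2$. For large $k$ it yields
\begin{equation}\label{two}
I_k\gtrsim\frac1{k\log k},\qquad\|\partial_tv_k\|^2\lesssim(I_k+k^{-8})M_k^2 .
\end{equation}

\emph{Step 2: the functions $\rho_k$ have bounded overlap.} By \eqref{Mk}, $\rho_k\to0$ pointwise, so $I_k\to0$ by dominated convergence. Let $t_k$ be a maximum point of $\|v_k(t)\|$. The second bound in \eqref{two} gives $\|v_k(t_k\pm1)\|\geq M_k/2$ for large $k$. Since $v_{k\pm1}=e^{\pm t}v_k$,
\[
M_{k+1}M_{k-1}\geq e^{t_k+1}e^{-(t_k-1)}\,\frac{M_k^2}4=\frac{e^2}4\,M_k^2 .
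\]
So, for each $t$ with $v_k(t)\neq0$, the non-positive sequence $k\mapsto\log\rho_k(t)$ has second differences at most $-2\log(e^2/4)<0$ for $k\geq k_1$, with $k_1$ independent of $t$. It follows that $\sum_{k\geq k_1}\rho_k(t)\leq C$ for all $t$. Therefore $\sum_{k\geq k_1}I_k\leq C\int\tilde\omega<\infty$, which contradicts the first bound in \eqref{two}.
\end{proof}

\begin{proof}[Proof under assumption \eqref{F2}]
We follow \cite[Section 4]{DF}, but obtain the Pohozaev inequality from a one-sided domain variation. Let
\[
\mathcal D(r)=r^{1-N}\int_{B_r}(|\nabla u|^2-fu^2)\,dx,\qquad\mathcal H(r)=r^{-N}\int_{\partial B_r}u^2\,dS .
\]
Testing with radial multiples of $u$ gives $\mathcal H'=2\mathcal D/r$. For $r\leq r_0$ small, $\mathcal D+\mathcal H\approx\|u(r\,\cdot)\|^2_{H^1(B_1)}$. In particular $\mathcal H>0$, since $\mathcal H(r)=0$ would force $\mathcal D(r)=0$.

By coercivity, $u$ minimizes $\int_{B_{r_0}}(|\nabla u|^2-fu^2)$ in $H^1_\Gamma$ under its own boundary values. For $0\leq\zeta\in C_c^\infty(0,r_0)$ and small $s\geq0$, the function $u(x+s\zeta(|x|)x)$ is a competitor by \eqref{F2}. We differentiate at $s=0^+$ and let $\zeta$ tend to the indicator of $(r',r)$. Then we let $r'\to0$ along a sequence on which $r'\int_{\partial B_{r'}}(|\nabla u|^2+|f|u^2)\to0$. The result is
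\[
\mathcal D'(r)\geq2r^{1-N}\int_{\partial B_r}(\partial_ru)^2\,dS-r^{-N}\int_{B_r}(2f+x\cdot\nabla f)u^2\,dx\quad\text{for a.e. }r .
\]
By the Cauchy--Schwarz inequality, $\mathcal N=\mathcal D/\mathcal H$ satisfies $\mathcal N'\geq-Cr^{-1}\eta(r,|f|+|x\cdot\nabla f|)(\mathcal N+1)$. So $\mathcal N$ is bounded and $\mathcal H(r)\gtrsim r^C$, a contradiction.
\end{proof}

\section{The blow-up argument}\label{s5}

Let $E$ be a crack, and let $z\in H^1_E(B)$ satisfy $\Delta z=h\in L^\infty$ in $B\setminus E$. We write $\nu_z=\Delta z-h$, a distribution carried by $E$. If $z\geq0$, testing with $\varphi\min\{z/\eps,1\}$ for $\varphi\geq0$ shows that $\nu_z$ is a non-negative measure. Consequently, for two such functions,
\begin{equation}\label{comp}
|z|\leq\tilde z\ \text{ in }B\quad\Longrightarrow\quad|\nu_z|\leq\nu_{\tilde z}\ \text{ in }B .
\end{equation}
These measures belong to $H^{-1}$ and act on quasi-continuous representatives by integration. We abbreviate $w_E=w_{E,1}$ and $\nu_E=\nu_{w_E}$. Since $-\Delta(w_\Gamma-w_K)=\nu_K-\nu_\Gamma$,
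\begin{equation}\label{delta}
\delta(1)=\int w_\Gamma\,d\nu_K+\int w_K\,d\nu_\Gamma .
\end{equation}
Note that $\delta(r)$ is the value of $\delta(1)$ for the crack $r^{-1}\Gamma$. Torsion functions are a standard way of measuring the distance between Dirichlet problems \cite{BB}. For flat cracks they are comparable to positive harmonic functions, by quadratic barriers in the spirit of Benedicks \cite{Be}.

\begin{lem}\label{barrier}
Let $u$ be $E$-harmonic in $B_1$.
\begin{itemize}
\item[(a)] In $B_{1/2}$ we have $|u|\leq C_N\|u\|_{L^1(B_1)}w_E$ and $|\nu_u|\leq C_N\|u\|_{L^1(B_1)}\nu_E$.
\item[(b)] If $u\geq|y|/2$ in $B_1$, then $w_E\leq u$ and $\nu_E\leq\nu_u$ in $B_1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As $|u|$ is subharmonic, $M=\sup_{B_{3/4}}|u|\lesssim\|u\|_{L^1}$. For $x_0\in B_{1/2}\setminus E$, the function $16M(|x-x_0|^2+2nw_E)$ is harmonic off $E$ and dominates $|u|$ on $E$ and on $\partial B_{3/4}$. We apply the maximum principle and evaluate at $x_0$.

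(b) The function $u-y^2/2$ is non-negative and solves the same equation as $w_E$, so it dominates $w_E$.

In both cases the bound on the measures follows from \eqref{comp}.
\end{proof}

The point of the next lemma is that the error is $\delta$, rather than $\delta^{1/2}$.

\begin{lem}\label{approx}
If $u$ is $\Gamma$-harmonic in $B_1$, there is a $K$-harmonic function $h$ in $B_{1/4}$ such that $\|u-h\|_{L^1(B_{1/4})}\leq C_N\,\delta(1)\|u\|_{L^1(B_1)}$.
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(B_{1/2})$ be equal to $1$ on $B_{1/4}$, and let $h\in H^1_0(B_1\setminus K)$ solve $-\Delta h=-2\nabla\zeta\cdot\nabla u-u\Delta\zeta$ in $B_1\setminus K$. Given $\varphi$ with $|\varphi|\leq1$, let $z\in H^1_0(B_1\setminus K)$ solve $-\Delta z=\varphi$. Then $|z|\leq w_K$ and $|\nu_z|\leq\nu_K$. Computing $\int\nabla z\cdot\nabla(\zeta u)$ in two ways, we get
\[
\int\varphi\,(\zeta u-h)\,dx=\int\zeta u\,d\nu_z-\int\zeta z\,d\nu_u .
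\]
The claim follows from Lemma \ref{barrier}(a) and \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $u_r=u(r\,\cdot)$, with $r$ so small that $\eta(r,f)\leq\frac12$. Take a cut-off $\zeta$ and $m=\frac{n+2}2$. Testing with $\zeta^{2m}u_r$ and using H\"older's inequality,
\[
\|\nabla(\zeta^mu_r)\|\lesssim\|\zeta^{m-1}u_r\|\leq\|\zeta^mu_r\|_{L^q}^{1-1/m}\|u_r\|_{L^1}^{1/m}.
\]
This gives the first of the bounds
\begin{equation}\label{cacc}
\|u_r\|_{H^1(B_{1/2})}\lesssim\|u_r\|_{L^1(B_1)},\qquad\|u_r-\tilde u_r\|_{H^1(B_1)}\lesssim\eta(r,f)\|u_r\|_{H^1(B_1)} .
\end{equation}
In the second, $\tilde u_r$ is the $r^{-1}\Gamma$-harmonic function in $B_1$ with the boundary values of $u_r$, and one tests with $u_r-\tilde u_r$.

\emph{Step 1: a discrete dynamical system.} Let $\psi_i$ be an orthonormal basis of $L^2(\Sp^N)$ made of solutions of \eqref{eig}, with exponents $\gamma_i$, and let $\Psi_i=|x|^{\gamma_i}\psi_i$. By separation of variables, a $K$-harmonic function in a ball centred at $0$ is an orthogonal series in the $\Psi_i$. Subharmonicity of $|\Psi_i|$ gives $\|\psi_i\|_\infty\lesssim2^{\gamma_i}$. Comparison with the eigenvalues of the whole sphere gives $\sum2^{-\gamma_i}<\infty$. On $L^1(B_1)$ define
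\[
P_iv=\frac{\int_{B_{1/16}}v\Psi_i}{\int_{B_{1/16}}\Psi_i^2}\,\Psi_i,\qquad T=\sum_i\rho^{\gamma_i}P_i,\qquad\rho=\frac1{64}.
\]
We have $P_iP_j=\delta_{ij}P_i$, and $P_i$ has norm $O(32^{\gamma_i})$, so the series converges absolutely. The function $Tv$ depends only on $v|_{B_{1/16}}$, and $Th=h(\rho\,\cdot)$ if $h$ is $K$-harmonic in $B_{1/16}$.

Let $U_j=u(\rho^j\,\cdot)$. By \eqref{W} there are $r_j\in[\rho^j/4,\rho^j/2]$ such that $\eps_j=\delta(r_j)+\eta(\rho^j,f)$ is summable. By \eqref{cacc} and Lemma \ref{approx} applied to $\tilde u_{r_j}$, the function $U_j$ differs in $L^1(B_{1/16})$ from a $K$-harmonic function by $O(\eps_j\|U_j\|_{L^1(B_1)})$. Hence
\begin{equation}\label{rec}
\|U_{j+1}-TU_j\|_{L^1(B_1)}\lesssim\eps_j\|U_j\|_{L^1(B_1)} .
\end{equation}

\emph{Step 2: convergence in $L^1$.} We use the classical invariant cone argument for perturbed difference equations, cf. \cite{Co}. The number $\Lambda=\limsup\|U_j\|_{L^1}^{1/j}$ is finite. By Theorem \ref{sucp} and \eqref{cacc} it is positive, and no $U_j$ is zero.

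Split $L^1(B_1)=X_+\oplus X_0\oplus X_-$. Here $X_+$ and $X_0$ are spanned by the $\Psi_i$ with $\rho^{\gamma_i}>\Lambda$ and $\rho^{\gamma_i}=\Lambda$ respectively, and $X_-$ is the common kernel of the corresponding $P_i$. There are equivalent norms and $\theta<1$ such that $T/\Lambda$ expands $X_+$ by $\theta^{-1}$, is the identity on $X_0$, and contracts $X_-$ by $\theta$. Let $a_j,b_j,c_j$ be the norms of the three components of $\Lambda^{-j}U_j$, and let $s_j>0$ be their sum. Then $\limsup s_j^{1/j}=1$ and, after multiplying $\eps_j$ by a constant,
\[
a_{j+1}\geq\theta^{-1}a_j-\eps_js_j,\qquad|b_{j+1}-b_j|\leq\eps_js_j,\qquad c_{j+1}\leq\theta c_j+\eps_js_j .
\]
For large $j$, each of the inequalities $2a_j\geq b_j+c_j$ and $2c_j\leq a_j+b_j$ passes from $j$ to $j+1$. The first cannot hold, because $s_j$ would grow exponentially. The second must eventually hold, because otherwise $s_j$ would decay exponentially.

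So eventually $a_j+c_j\leq2b_j$, and then $|b_{j+1}/b_j-1|\leq3\eps_j$. Thus $b_j$ has a positive limit and $s_j$ is bounded. The recursive inequalities force $a_j,c_j\to0$, and by \eqref{rec} the components in $X_0$ form a Cauchy sequence. Hence $\Lambda=\rho^\gamma$ and $\Lambda^{-j}U_j\to\Psi=|x|^\gamma\psi$, where $\psi\not\equiv0$ solves \eqref{eig}. As $\Psi$ is homogeneous, $u^\lambda:=\lambda^{-\gamma}u(\lambda\,\cdot)\to\Psi$ in $L^1_{\rm loc}(\R^n)$ as $\lambda\to0^+$.

\emph{Step 3: convergence in $H^1$.} By \eqref{cacc}, the functions $h_j=r_j^{-\gamma}\tilde u_{r_j}$ are bounded in $H^1(B_1)$, and $h_j-u^{r_j}\to0$ in that space. So $h_j\to\Psi$ in $L^2(B_1)$. For $\zeta\in C_c^\infty(B_{1/2})$,
\[
\int|\nabla(\zeta(h_j-\Psi))|^2=\int|\nabla\zeta|^2(h_j-\Psi)^2+\int\zeta^2\Psi\,d\nu_{h_j}+\int\zeta^2h_j\,d\nu_\Psi .
\]
By Lemma \ref{barrier}(a) and \eqref{delta}, the last two terms are $O(\delta(r_j))$. Thus $u^{r_j}\to\Psi$ in $H^1(B_{1/4})$. Every small $\lambda$ satisfies $c\leq\lambda/r_j\leq\frac14$ for some $j$, with a fixed $c>0$, so \eqref{asy} follows by homogeneity.
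\end{proof}

\section{Optimality of the assumptions}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $u$ be the $\Gamma$-harmonic function in $B_R$ with boundary values $|y|$. It is non-negative and even in $y$. By assumption $u^\lambda=\lambda^{-\gamma}u(\lambda\,\cdot)\to\Psi=|x|^\gamma\psi\not\equiv0$, so $\Psi>0$ off $\Pi$. Harnack's inequality and Hopf's barrier give $\Psi\geq c|y|$ and $u^\lambda\geq c|y|$ in $B_1$, uniformly for small $\lambda$. By Lemma \ref{barrier}(b) and \eqref{delta},
\[
\delta(\lambda)\lesssim\lambda^{1-N-2\gamma}\,\mathfrak m(B_\lambda),\qquad\mathfrak m=u\,\nu_\Psi+\Psi\,\nu_u .
\]
By Fubini's theorem it is enough to show that $|x|^{1-N-2\gamma}$ is $\mathfrak m$-integrable near $0$.

Away from the origin, $\Psi^*=|x|^{1-N-2\gamma}\Psi$ is $K$-harmonic and $\nu_{\Psi^*}=|x|^{1-N-2\gamma}\nu_\Psi$. Let $\zeta\geq0$ be a cut-off, equal to $1$ on $B_{R/2}\setminus B_\lambda$ and compactly supported in $B_R\setminus B_{\lambda/2}$. We take it independent of $\lambda$ outside $B_\lambda$, with $|\nabla\zeta|\lesssim1/\lambda$ inside. Then
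\[
\int\zeta\,|x|^{1-N-2\gamma}\,(\Psi\,d\nu_u-u\,d\nu_\Psi)=\int\nabla\zeta\cdot(u\nabla\Psi^*-\Psi^*\nabla u)\,dx .
\]
By scaling, the right side is $O(1+\|u^\lambda\|_{H^1(B_1)})=O(1)$. If $K\subset\Gamma$ then $u\,\nu_\Psi=0$, and if $\Gamma\subset K$ then $\Psi\,\nu_u=0$. In either case the left side is $\pm\int\zeta|x|^{1-N-2\gamma}d\mathfrak m$, and we let $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{edge}]
We prove that $\delta(1)\lesssim\int_{|x'|<1}|g|$ in the first situation, and $\delta(1)\gtrsim\int_{|x'|<c}|g|$ in the second, with constants depending only on $N$ and on the Lipschitz constant of $g$. Applied to $r^{-1}g(r\,\cdot)$, these bounds compare $\delta(r)$ with $r^{-N}\int_{|x'|<r}|g|$ and $r^{-N}\int_{|x'|<cr}|g|$. Fubini's theorem and Theorem \ref{main} then give the result.

Let $d=(x_N^2+y^2)^{1/2}$ and $\Phi=\sqrt{(d-x_N)/2}$. This function is $K$-harmonic, $\Phi\geq|y|/2$ in $B_1$, and $\nu_\Phi$ has density $x_N^{-1/2}$ on $K$. By Lemma \ref{barrier},
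\[
w_K\leq\Phi,\quad\nu_K\leq\nu_\Phi\quad\text{in }B_1,\qquad\qquad w_K\gtrsim\Phi,\quad\nu_K\gtrsim\nu_\Phi\quad\text{in }B_{1/2}.
\]
We also need a two-dimensional estimate. If $z\in H^1(\R^2)$ vanishes on $[\varrho,2\varrho]\times\{0\}$, then by scaling and the Poincar\'e and trace inequalities
\begin{equation}\label{slice}
\int_{-\varrho}^\varrho|z(s,0)|\,|s|^{-1/2}ds\lesssim\varrho^{1/2}\|\nabla z\|_{L^2(\R^2)} .
\end{equation}

\emph{Upper bound.} Let $G=|g|+\eps$, with $\eps\to0^+$ at the end, and let $w_\pm$ be the torsion functions of $\Gamma_\pm=\{x_N\geq\mp G\}$. For $E\subset E'$, the function $w_{E'}$ is the orthogonal projection of $w_E$ on $H^1_0(B_1\setminus E')$. Since $\Gamma$ and $K$ lie between $\Gamma_-$ and $\Gamma_+$,
\[
\delta(1)^{1/2}\leq2\|\nabla(w_--w_+)\|\leq2\|\nabla(w_--w_K)\|+2\|\nabla(w_K-w_+)\| .
\]
Let $z=w_--w_K$. By \eqref{delta}, and \eqref{slice} on the planes $\{x'=\text{const}\}$,
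\[
\|\nabla z\|^2=\int z\,d\nu_K\lesssim\|\nabla z\|\Big(\int_{|x'|<1}G\Big)^{1/2}.
\]
For the other term let $\zeta=\min\{1,(2-d/G)_+\}$. Then $(1-\zeta)w_K$ vanishes on $\Gamma_+$, while $w_K^2\leq2G$ and $|\nabla\zeta|\lesssim1/G$ on the support of $\zeta$. Therefore
\[
\|\nabla(w_K-w_+)\|^2\leq\|\nabla(\zeta w_K)\|^2=\int\big(\zeta^2w_K+w_K^2|\nabla\zeta|^2\big)\lesssim\int_{|x'|<1}G .
\]

\emph{Lower bound.} Now let $G=\min\{|g|,(\frac14-|x'|)_+\}$, which equals $|g|$ for $|x'|<c$, and let $z=w_\Gamma-w_K$. If $g\leq0$, then $z=0$ on $K$, and $|z|=w_K\gtrsim|x_N|^{1/2}$ on $\Pi\cap\{-G<x_N<0\}$. So \eqref{slice} gives $\|\nabla z\|^2\gtrsim\int G$.

If $g\geq0$, the function $\varphi=G^{-1/2}(G-d)_+$ vanishes on $\Gamma$ and $\|\nabla\varphi\|^2\lesssim\int G$. Since $\int\nabla z\cdot\nabla\varphi=\int\varphi\,d\nu_K\gtrsim\int G$, we obtain again $\|\nabla z\|^2\gtrsim\int G$.
\end{proof}

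\begin{rem}\label{sharpf}
Hypothesis \eqref{F} is sharp for \eqref{asy}, even when $\Gamma=K=\tilde\Gamma$. Let $\omega\leq1$ be non-decreasing, with $\omega(0^+)=0$ and $\int_0\omega(r)\,dr/r=\infty$. Put
\[
h(r)=\frac1{2r^N}\int_0^rs^{N-1}\omega(s)\,ds,\qquad u(x)=\Phi(x)\exp\Big(-\int_{|x|}^1h(s)\,\frac{ds}s\Big).
\]
Then $u$ solves \eqref{P} with $-|x|^2f=rh'+Nh+h^2=\omega/2+h^2\in[0,\omega]$, where $r=|x|$. The exponential factor tends to $0$, but more slowly than any positive power of $|x|$, so \eqref{asy} fails. If $\omega(r)=1/|\log r|$ near $0$, then $f\in L^{n/2}$.
\end{rem}

\appendix
\section{The Dirichlet-to-Neumann map of the half-sphere}

We keep the notation of the proof of Lemma \ref{diss}.

\begin{lem}\label{symbol}
Let $\ell\leq k$ and $0<|\xi|<2\tau$. Let $P\in H^1(\Sp^N_+)$ solve $-\Delta_{\Sp^N}P=zP$ in a sector of degree $\ell$, with trace $P_0$ and outer normal derivative $P_1$. Then
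\[
\xi^2\|P\|^2+s_0^2|P_0|^2+k^{-2}s_1^2|P_1|^2\lesssim Q(P).
\]
\end{lem}

\begin{proof}
We may assume that $P\neq0$ and, by conjugation, that $\xi>0$. Green's formula reads
\begin{equation}\label{green}
P_1\overline{P_0}=Q(P)+2i\tau\xi\|P\|^2 .
\end{equation}
We have $z=\zeta(\zeta+N-1)$ with $\zeta=k-i\xi$. In terms of the distance $\vartheta$ from the pole, $P$ is a multiple of $(\sin\vartheta)^{1-N/2}\,\mathsf P^{\,1-\ell-N/2}_{\zeta-1+N/2}(\cos\vartheta)$, where $\mathsf P$ is the Ferrers function. Its value and derivative at $0$ \cite[14.5.1, 14.5.2]{NIST} give
\[
\frac{P_1}{P_0}=2\,\mathcal R\Big(\frac{\ell+N-1+\zeta}2\Big)\,\mathcal R\Big(\frac{\ell-\zeta}2\Big),\qquad\mathcal R(w)=\frac{\mathsf\Gamma(w+\frac12)}{\mathsf\Gamma(w)},
\]
where $\mathsf\Gamma$ is Euler's function. The reflection formula says that $\mathcal R(w)=\tan(\pi w)\,\mathcal R(\frac12-w)$. \emph{Since $k$ is an integer}, it yields
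\[
\frac{P_1}{P_0}=2i\,\Big(\tanh\frac{\pi\xi}2\Big)^{\pm1}\,\overline{\mathcal R(A)\mathcal R(B)},\qquad A=\frac{k+\ell+N-1+i\xi}2,\quad B=\frac{k-\ell+1+i\xi}2,
\]
with the upper sign when $k-\ell$ is even. Let $d=k-\ell+1+\xi\lesssim k$. By Stirling's formula, $|P_1/P_0|\approx s^{\pm1}(kd)^{1/2}$.

For $w$ in the open first quadrant, Gauss' product gives
\[
\arg\mathcal R(w)=\sum_{j\geq0}(-1)^j\arg(w+j/2).
\]
The sequence $\arg(w+j/2)$ is convex and decreases to $0$, so $\frac12\arg w\leq\arg\mathcal R(w)\leq\arg w$. Therefore $P_1/P_0=|P_1/P_0|(\sin\phi+i\cos\phi)$ with $\frac12\arg B\leq\phi<\pi$. By \eqref{green} we have $\cos\phi>0$, whence $\sin\phi\gtrsim\xi/d$ and
\[
Q(P)\gtrsim\frac\xi d\,|P_0P_1| .
\]
The lemma follows from $\xi\geq s$, $d\lesssim k$ and the three bounds
\[
|P_0P_1|\geq2\tau\xi\|P\|^2,\qquad|P_0P_1|\gtrsim s^{\pm1}d\,|P_0|^2,\qquad|P_0P_1|\gtrsim s^{\mp1}k^{-1}|P_1|^2 .\qedhere
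\]
\end{proof}

\end{document}
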